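\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\pf}{\vskip2mm\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\vskip3mm}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Weierstrass Points of Large Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weierstrass points of weight larger than $g^2/6$ on curves of genus $g$
are studied. It is proved that, if the weight exceeds
$(1/6+1/n+\varepsilon)g^2$, the non-gaps are unevenly distributed modulo
some integer not larger than $n$. The constant $1/6$ and the order of the
term $1/n$ are best possible. The proof rests on a sharp inequality for
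additive semigroups of real numbers. When the first non-gap is small
compared with $g$, such a point is shown to be a total ramification point
of a covering of bounded degree.
\end{abstract}

\section{Introduction}
Our aim is to find how large the weight of a Weierstrass point can be when
its gap sequence shows no preference among residue classes.

Let $X$ be a compact Riemann surface of genus $g\geq 1$ and $p\in X$. The
pole orders of the meromorphic functions holomorphic on $X-\{p\}$ form a
semigroup $S$, whose complement $G$ in $\Z_{\geq0}$ has $g$ elements. The
weight of $p$ is
\[
w=\sum_{m\in G}m-\frac{g(g+1)}{2}.
\]
Hurwitz \cite{H} proved that $w\leq g(g-1)/2$, with equality for $g\geq2$
only at the branch points of hyperelliptic curves. The problem of
describing the other points of large weight was taken up by Kato
\cite{Ka}, who found the maximum for non-hyperelliptic curves, and by
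Garcia \cite{Ga}. Torres \cite{To1,To2} characterized by weights the double
coverings of curves of genus $\gamma$, when $g$ exceeds a quadratic
function of $\gamma$. These results concern weights asymptotic to $g^2/2$.
The weights of the semigroups modeled on triple coverings are studied in
\cite{BC}.

In all these cases the non-gaps fill some residue classes modulo a small
integer much earlier than the others. The same is true of the point at
infinity of the curve $y^a=x^s+1$, where $a,s$ are coprime. For it
\[
\frac{w}{g^2}\longrightarrow \frac16+\frac{1}{3(a-1)}
\qquad (s\to\infty).
\]
On the other hand, for $s=a+1\to\infty$ the non-gaps are evenly distributed
to every fixed modulus, and $w/g^2$ tends to $1/6$. One may therefore ask
whether a weight above $g^2/6$ always has an arithmetic cause.

We show that it does. Measure the unevenness of $S$ by
\[
\beta_n(S)=\max_{\zeta,\,x}\ \Bigl|\sum_{s\in S,\ s\leq x}\zeta^s\Bigr|,
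\]
where $x\geq0$ and $\zeta\neq1$ runs over the roots of unity of order at
most $n$. We prove that, as $g\to\infty$,
\begin{equation}
\beta_n(S)=o(g)\quad\Longrightarrow\quad
w\leq\Bigl(\frac16+\frac1n+o(1)\Bigr)g^2
\label{intro-main}
\end{equation}
(see Theorem \ref{main}). No assumption is made on the curve, and the
result holds for all numerical semigroups. The examples above show that
$1/6$ cannot be lowered and that $1/n$ has the correct order.

Estimates of the individual non-gaps, such as those given by Castelnuovo's
bound, do not lead to the constant $1/6$, because different semigroups are
extremal for different non-gaps. The main step toward (\ref{intro-main}) is
the inequality
\begin{equation}
\int_{[0,\infty)\setminus\Sigma}x\,dx\ \leq\
\frac23\Bigl(\int_{[0,\infty)\setminus\Sigma}dx\Bigr)^2
\label{intro-real}
\end{equation}
for additive semigroups $\Sigma$ of positive real numbers. We prove it by
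moving the end points of the intervals of an extremal $\Sigma$. The two
variations, one for the left ends and one for the right ends, are chosen so
that their sum is the trapezoidal rule for a pair of concave functions. The
error of this rule has the required sign whatever the lengths of the
intervals are.

We also obtain geometric statements. If $w\geq(1/6+\varepsilon)g^2$ and the
first non-gap is at most $\varepsilon g$, then $p$ is a total ramification
point of a covering of degree between $2$ and $2/\varepsilon$. If a
function of degree $d$ is unramified at $p$, then $w\leq g^2/6+2(d-1)g$.
Two questions are not settled here. We do not prove that a weight above
$(1/6+\varepsilon)g^2$ comes from a covering when the first non-gap is
comparable with $g$, and we do not determine the best coefficient of $1/n$
in (\ref{intro-main}).

Let us mention the origin of the methods. Optimization over the end points
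of finitely many intervals, together with the comparison of an interval
with its neighbor, appears in the proof of Bleichenbacher's theorem on the
continuous postage stamp problem given by Lenstra and Pomerance \cite{LP}.
That theorem bounds the measure $dx/x$ of an initial part of a semigroup
omitting a given number; the functional and the variations used for
(\ref{intro-real}) are different. The passage from integers to real numbers
by the arithmetic regularity lemma follows Eberhard, Green and Manners
\cite{EGM}, and Matom\"aki and Shao \cite{MS}. The use of the linear Kneser
theorem to compare the degrees of a basis of a covering is taken from
Vemulapalli \cite{V}.

The contents are as follows. Section 2 collects formulas for the weight. In
section 3 the theorems on sumsets which we need are reviewed. The
inequality (\ref{intro-real}) is proved in section 4. In section 5 the
limit density of a sequence of semigroups is studied, and
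(\ref{intro-main}) is proved in section 6. The geometric statements are
given in section 7.

\section{Gap Sequences}
A numerical semigroup is a subset $S$ of $\Z_{\geq0}$ which contains $0$,
is closed under addition and has a finite complement $G$. The elements of
$G$ are the gaps and their number $g$ is the genus. We always assume
$g\geq1$ and define the weight $w=w(S)$ as in section 1.

If $m$ is a gap, one of $j$, $m-j$ is a gap for every $0\leq j\leq m$. Thus
the $i$-th gap is at most $2i-1$. In particular all gaps are smaller than
$2g$, and $w\leq g(g-1)/2$.

Let $a$ be a positive element of $S$. Take the least element of $S$ in each
class modulo $a$ and arrange these numbers as
\[
0=v_0<v_1<\cdots<v_{a-1}.
\]
We denote their mean by $\bar v$. The following formulas are standard.

\begin{lemma}\label{apery}
We have
\[
\bar v=g+\frac{a-1}{2},
\qquad
w+g=\frac12\Bigl(\frac1a\sum_i v_i^2-\bar v^2\Bigr)-\frac{a^2-1}{24}.
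\]
\end{lemma}
\pf
Let $v_i\equiv r$ modulo $a$, $0\leq r<a$. The gaps in this class are
$r,r+a,\ldots,v_i-a$. Their number is $(v_i-r)/a$ and their sum is
$(v_i^2-r^2)/(2a)-(v_i-r)/2$. Add these over $i$, and use that
$0,\ldots,a-1$ have mean $(a-1)/2$ and variance $(a^2-1)/12$.
\qed

\noindent
{\bf Example 1.} Let $S$ be generated by coprime integers $a,s\geq2$. It is
the semigroup of the curve $y^a=x^s+1$ at infinity. Here $v_i=is$ and
\[
g=\frac{(a-1)(s-1)}{2},\qquad w+g=\frac{(a^2-1)(s^2-1)}{24}.
\]
If $a$ is a prime larger than $n$, then $S$ is the union of $a$ arithmetic
progressions of difference $a$, and $\beta_n(S)$ is bounded as
$s\to\infty$. If $s=a+1$, then $S$ is the union of $a$ blocks of
consecutive integers, and $\beta_n(S)=O(\sqrt g)$ for each fixed $n$.

\section{Sumsets}
In this section we review four known results. Every compact group carries
its Haar probability measure, which we denote by $|\cdot|$. We write
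$\T=\R/\Z$.

\begin{theorem}{\rm\cite{Kn}}\label{kneser}
Let $A,B$ be measurable subsets of positive measure of a compact abelian
group. If the inner measure of $A+B$ is less than $|A|+|B|$, then $A+B$ is
a union of cosets of an open subgroup $H$ and $|A+B|\geq|A|+|B|-|H|$.
\end{theorem}

\begin{theorem}{\rm\cite{HLX}}\label{linear-kneser}
Let $L/K$ be a finite separable extension of fields and $U,U'$ non-zero
$K$-subspaces of $L$. Let $UU'$ be the span of the products and $H$ the
field $\{h\in L\,|\,hUU'\subset UU'\}$. Then
\[
\dim_K UU'\geq\dim_K U+\dim_K U'-\dim_K H.
\]
\end{theorem}

The next theorem is the continuous form of an inequality of Pollard.

\begin{theorem}{\rm(see \cite{Ta})}\label{pollard}
Let $A,B$ be measurable subsets of a compact connected abelian group and
$0\leq t\leq\min(|A|,|B|)$. Then
\[
\int\min(1_A\ast1_B,t)\geq t\min(1,|A|+|B|-t).
\]
\end{theorem}

For $\alpha_1,\alpha_2,\alpha_3\in[0,1]$ we set
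\[
\Psi(\alpha_1,\alpha_2,\alpha_3)=\max_{0\leq t\leq\min(\alpha_1,\alpha_2)}
t\bigl(\min(1,\alpha_1+\alpha_2-t)-\alpha_3\bigr).
\]
This function is continuous and non-negative. It is positive if
$\alpha_1,\alpha_2>0$ and $\alpha_3<\min(1,\alpha_1+\alpha_2)$.

\begin{lemma}\label{trilinear}
Let $\phi_i:\T^d\to[0,1]$, $i=1,2,3$, be measurable functions with
integrals $\alpha_i$. Then
\[
\iint\phi_1(u)\phi_2(u')\bigl(1-\phi_3(u+u')\bigr)du\,du'
\geq\Psi(\alpha_1,\alpha_2,\alpha_3).
\]
\end{lemma}
\pf
Adding a variable we can assume $d\geq1$. The left hand side is the
integral of $\phi_1$ against a fixed function. It does not increase if
$\phi_1$ is replaced by $1_A$, where $A$ is a set of measure $\alpha_1$ on
which that function is smallest. In the same way we replace $\phi_2$ by
some $1_B$. The left hand side is then at least
$\int\min(1_A\ast1_B,t)-t\alpha_3$, and Theorem \ref{pollard} applies.
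\qed

A point $\omega\in\T^d$ is called $(Q,N)$-irrational if the distance from
$j\cdot\omega$ to $\Z$ is at least $Q/N$ for all non-zero $j\in\Z^d$ with
$\sum|j_i|\leq Q$. The last result is the arithmetic regularity lemma. We
state its uniformity condition in terms of Fourier coefficients.

\begin{theorem}{\rm\cite{GT,E}}\label{regularity}
For $\varepsilon>0$ and an increasing function ${\cal F}:\R_{>0}\to\R_{>0}$
there is a number $D_0$ with the following property. Every
$f:\{1,\ldots,N\}\to[0,1]$ is a sum $f_1+f_2+f_3$ of functions with values
in $[-1,1]$ such that, for some $D\leq D_0$,

\noindent
(i) $f_1(m)=\Phi(m/N,\,m\bmod q,\,m\omega)$, where
$\Phi:[0,1]\times\Z/q\Z\times\T^d\to[0,1]$, the numbers $q,d$ and the
Lipschitz constant of $\Phi$ are at most $D$, and $\omega$ is
$({\cal F}(D),N)$-irrational,

\noindent
(ii) $N^{-1}\sum_m f_2(m)^2\leq\varepsilon^2$,

\noindent
(iii) $|N^{-1}\sum_m f_3(m)e^{2\pi imt}|\leq1/{\cal F}(D)$ for all real
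$t$.
\end{theorem}

\section{Semigroups of Real Numbers}
For a measurable set $E\subset[0,\infty)$ with bounded complement we put
\[
g(E)=\int_{[0,\infty)\setminus E}dx,
\qquad
M(E)=\int_{[0,\infty)\setminus E}x\,dx.
\]

\begin{defn}
An interval semigroup with $k$ components is a set
\begin{gather*}
\Sigma=[a_1,b_1]\cup\cdots\cup[a_{k-1},b_{k-1}]\cup[a_k,\infty),\\
0<a_1\leq b_1<a_2\leq\cdots\leq b_{k-1}<a_k,
\end{gather*}
which is closed under addition.
\end{defn}

We denote the components by $I_1,\ldots,I_k$ and set $b_0=0$,
\[
F=a_k,\qquad l_i=b_i-a_i\quad(1\leq i<k),\qquad
\gamma_i=a_i-b_{i-1}\quad(1\leq i\leq k).
\]
Thus $\sum\gamma_i=g(\Sigma)$ and $\sum l_i=F-g(\Sigma)$.

\begin{lemma}\label{reflection}
We have $F\leq2g(\Sigma)$ and $\sum l_i^3\leq\sum\gamma_i^3$.
\end{lemma}
\pf
The open intervals $(F-b_i,F-a_i)$, $i<k$, do not meet $\Sigma$, since $F$
is not an interior point of $\Sigma$. They are disjoint and each of them
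lies in one of the intervals $(b_{j-1},a_j)$. Therefore
$\sum l_i\leq\sum\gamma_i$ and $\sum l_i^3\leq\sum\gamma_i^3$.
\qed

We say that a sequence $(\psi_i)_{1\leq i\leq k}$ is left admissible if
$\psi_m\geq\psi_i+\psi_j$ whenever $a_m=a_i+a_j$. Similarly
$(\chi_i)_{1\leq i<k}$ is right admissible if $\chi_m\geq\chi_i+\chi_j$
whenever $b_m=b_i+b_j$.

\begin{lemma}\label{admissible}
(i) The sequence $\psi_i=(F-a_i)l_i-a_i\gamma_i$ is left admissible. For
$i=k$ the first term is understood to be $0$.

\noindent
(ii) The sequences $l_i$ and $\chi_i=(F-b_i)l_i-b_i\gamma_{i+1}$ are right
admissible.
\end{lemma}
\pf
(i) Suppose $a_m=a_i+a_j$. Then $i,j<k$ and $I_i+I_j\subset I_m$, so that
$l_m\geq l_i+l_j$ if $m<k$. The interval $b_{i-1}+I_j$ is contained in
$\Sigma$ and begins to the left of $a_m$. Hence $b_{i-1}+b_j\leq b_{m-1}$,
that is,
\[
\gamma_m\leq\gamma_i-l_j.
\]
The same holds with $i,j$ exchanged. Therefore
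\[
\psi_m\geq(F-a_i-a_j)(l_i+l_j)-a_i(\gamma_i-l_j)-a_j(\gamma_j-l_i)
=\psi_i+\psi_j.
\]
This is also valid for $m=k$, because then $F-a_i-a_j=0$.

(ii) Suppose $b_m=b_i+b_j$. Again $I_i+I_j\subset I_m$ and
$l_m\geq l_i+l_j$. The interval $a_{i+1}+I_j$ is contained in $\Sigma$ and
ends to the right of $b_m$. Hence $a_{m+1}\leq a_{i+1}+a_j$, that is,
$\gamma_{m+1}\leq\gamma_{i+1}-l_j$. Therefore
\[
\chi_m\geq(F-b_i-b_j)(l_i+l_j)-b_i(\gamma_{i+1}-l_j)-b_j(\gamma_{j+1}-l_i)
=\chi_i+\chi_j.
\]
\qed

\begin{theorem}\label{interval}
Every interval semigroup satisfies $M(\Sigma)\leq\frac23g(\Sigma)^2$.
\end{theorem}
\pf
Fix $k_0$ and let $\rho$ be the supremum of $M/g^2$ over the interval
semigroups with at most $k_0$ components.

We first show that it is attained. The ratio is invariant under dilations,
so we can take a maximizing sequence with $g=1$. By Lemma \ref{reflection}
all end points lie in $[0,2]$. Passing to a subsequence we can assume that
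their number is constant and that they converge. The union of the limit
intervals is closed under addition and has $g=1$, $M=\rho$. It contains no
interval $[0,c]$ with $c>0$, since $g\neq0$. After its isolated points are
removed it is still closed under addition. We obtain an interval semigroup
$\Sigma$ with $k\leq k_0$ components such that $M=\rho g^2$ and all $l_i$
are positive.

Assume that $\rho>2/3$. Then $k\geq2$, because $M/g^2=1/2$ for a half line.
We set
\[
\mu=2\rho g,\qquad h=F-g>0,\qquad\delta=2g-F\geq0.
\]

Let $(\psi_i)$ be left admissible and replace each $a_i$ by $a_i-t\psi_i$.
For small $t>0$ the order of the end points and all inclusions
$I_i+I_j\subset I_m$ are preserved. Thus we still have an interval
semigroup. The derivative of $M/g^2$ at $t=0$ is
$-g^{-2}\sum(a_i-\mu)\psi_i$, and it cannot be positive. We can argue in
the same way with $b_i+t\chi_i$ for a right admissible $(\chi_i)$. Hence
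\begin{equation}
\sum_{i=1}^k(a_i-\mu)\psi_i\geq0,
\qquad
\sum_{i=1}^{k-1}(b_i-\mu)\chi_i\geq0.
\label{variation}
\end{equation}

Take $\psi_i,\chi_i$ as in Lemma \ref{admissible} and add the two
inequalities. With
\[
P(x)=(x-\mu)(F-x),\qquad Q(x)=-(x-\mu)x,
\]
and $Q(b_0)=0$, the result is
\[
\sum_{i=1}^{k-1}l_i\,\frac{P(a_i)+P(b_i)}2
+\sum_{i=1}^k\gamma_i\,\frac{Q(b_{i-1})+Q(a_i)}2\geq0.
\]
For a quadratic polynomial with leading coefficient $-1$, the integral over
an interval of length $l$ exceeds the trapezoidal value by $l^3/6$. Since
$P-Q=F(x-\mu)$ and $\mu g=2M$, we get
\begin{align*}
\frac16\Bigl(\sum l_i^3+\sum\gamma_i^3\Bigr)
&\leq\int_0^FP(x)\,dx-F(M-\mu g)\\
&=F\Bigl(\frac{F^2}6-\rho g(F-g)\Bigr)
<\frac{F\delta^2}6.
\end{align*}
In the last step we used $\rho>2/3$. By Lemma \ref{reflection} and
$F=2h+\delta$,
\begin{equation}
2\sum l_i^3<(2h+\delta)\delta^2.
\label{cubes}
\end{equation}
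In particular $\delta>0$.

Next take $\chi_i=l_i$ in (\ref{variation}). This gives
\begin{align*}
\frac12\sum l_i^2
&\geq-\int_{\Sigma\cap[0,F]}(x-\mu)\,dx=\rho g(2F-g)-\frac{F^2}2\\
&>\frac{(2g-F)(3F-2g)}6=\frac{\delta(4h+\delta)}6.
\end{align*}
By the Cauchy--Schwarz inequality and $\sum l_i=h$,
\[
\sum l_i^3\geq\frac1h\Bigl(\sum l_i^2\Bigr)^2
>\frac{\delta^2(4h+\delta)^2}{9h}.
\]
Comparing this with (\ref{cubes}) we have
\[
32h^2+16h\delta+2\delta^2<18h^2+9h\delta,
\]
which is impossible. Thus $\rho\leq2/3$.
\qed

\noindent
{\bf Example 2.} For the semigroup generated by $[1,1+1/k]$ we have
\[
g=\frac{k+1}2,\qquad \frac23g^2-M=\frac{k+1}{12k}.
\]
Therefore the constant $2/3$ is best possible.
\vskip3mm

We extend the theorem to measurable sets and then to densities.

\begin{lemma}\label{measurable}
Let $E\subset[0,\infty)$ be a measurable set containing $(2,\infty)$.
Suppose that $x+y\in E$ for almost all $(x,y)\in E\times E$. Then
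$M(E)\leq\frac23g(E)^2$.
\end{lemma}
\pf
Let $E^\ast\subset(0,\infty)$ be the set of density points of $E$. It
differs from $E$ by a null set. If $x,y\in E^\ast$, the continuous function
$1_E\ast1_E$ is positive at $x+y$. By assumption this function vanishes
almost everywhere outside $E$. Hence $E^\ast+E^\ast$ is contained in the
interior of $E^\ast$.

Take a compact set $A\subset E^\ast\cap(0,2]$ which omits a part of measure
less than $\varepsilon$. Since $A$ is bounded away from $0$, the sums of at
least two elements of $A$ which do not exceed $3$ have a bounded number of
terms. They form a compact subset of the interior of $E^\ast$. Let $A'$ be
a small closed neighborhood of $A$ consisting of finitely many intervals,
and let $\Sigma$ be the semigroup generated by $A'\cup[2,\infty)$. It is an
interval semigroup. If $A'$ is small enough, then $A'\setminus A$ has
measure less than $\varepsilon$ and
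\[
A\cup[2,\infty)\subset\Sigma\subset A'\cup E^\ast\cup[2,\infty).
\]
Thus $\Sigma$ differs from $E$ by a subset of $[0,2]$ of measure less than
$2\varepsilon$. Apply Theorem \ref{interval} and let $\varepsilon\to0$.
\qed

\begin{prop}\label{density}
Let $\sigma:[0,\infty)\to[0,1]$ be measurable and equal to $1$ on
$(2,\infty)$. Suppose that
\[
\sigma(x+y)\geq\min(1,\sigma(x)+\sigma(y))
\]
for almost all $(x,y)$ with $\sigma(x),\sigma(y)>0$. Then
\[
\int_0^\infty x(1-\sigma)\,dx\leq
\frac23\Bigl(\int_0^\infty(1-\sigma)\,dx\Bigr)^2.
\]
\end{prop}
\pf
Let $\{x\}$ be the fractional part of $x$ and
$E_N=\{x\geq0\,|\,\{Nx\}<\sigma(x)\}$. The number $\{N(x+y)\}$ is less than
$1$ and at most $\{Nx\}+\{Ny\}$. Therefore $E_N$ satisfies the assumptions
of Lemma \ref{measurable}. For a constant $c\in[0,1]$ the indicator
function of the set $\{Nx\}<c$ converges weakly to $c$ as $N\to\infty$.
Approximating $\sigma$ from above and below by simple functions we see that
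$1_{E_N}$ converges weakly to $\sigma$. The assertion follows.
\qed

\section{Limit Density}
Let $S_k$ be a sequence of numerical semigroups with genera $g_k\to\infty$.
Let $\Zh=\varprojlim\Z/q\Z$ and put $\iota_k(m)=(m/g_k,m)\in\R\times\Zh$.
Consider the measure which gives the mass $1/g_k$ to each point of
$\iota_k(S_k)$. If $S_k$ is replaced by $\Z_{\geq0}$, these measures
converge to the measure $dx\,dr$ on $[0,\infty)\times\Zh$. Therefore, after
passing to a subsequence, the measures of $S_k$ converge to
\[
\theta(x,r)\,dx\,dr,\qquad 0\leq\theta\leq1,
\]
when tested against continuous functions with compact support. We can take
$\theta=1$ for $x>2$. Let $\bar\theta(x)=\int\theta(x,r)\,dr$. Counting and
summing the gaps we have
\begin{equation}
\int_0^\infty(1-\bar\theta)\,dx=1,
\qquad
\int_0^\infty x(1-\bar\theta)\,dx=\frac12+\lim_k\frac{w(S_k)}{g_k^2}.
\label{moments}
\end{equation}

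\begin{prop}\label{local}
For almost all pairs $\xi,\xi'\in[0,\infty)\times\Zh$ with
$\theta(\xi),\theta(\xi')>0$,
\[
\theta(\xi+\xi')\geq\min(1,\theta(\xi)+\theta(\xi')).
\]
\end{prop}
\pf
Let $Y=[0,2]\times\Zh$ and $\Delta=\{(\xi,\xi')\in Y^2\,|\,\xi+\xi'\in Y\}$.
It is sufficient to prove
\begin{equation}
\int_\Delta\Psi\bigl(\theta(\xi),\theta(\xi'),\theta(\xi+\xi')\bigr)
d\xi\,d\xi'=0.
\label{psi-zero}
\end{equation}

Fix $\varepsilon>0$. Choose a function $\theta_0:Y\to[0,1]$, Lipschitz in
$x$ and depending only on the class of $r$ modulo some integer, such that
$\|\theta-\theta_0\|\leq\varepsilon$ in $L^2(Y)$. We apply Theorem
\ref{regularity} to the indicator function $f$ of $S_k$ on
$\{1,\ldots,N\}$, $N=2g_k$. The function ${\cal F}$ will depend only on
$\varepsilon$ and $\theta_0$. We regard $\Phi$ as a function on
$Y\times\T^d$, so that $f_1(m)=\Phi(\iota_k(m),m\omega)$, and set
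\begin{gather*}
\alpha(\xi)=\int_{\T^d}\Phi(\xi,u)\,du,\qquad \varphi=\alpha-\theta_0,\\
T(f)=\frac1{g_k^2}\sum_{m+m'\leq N}f(m)f(m')\bigl(1-f(m+m')\bigr).
\end{gather*}
If ${\cal F}$ grows fast enough and $k$ is large, we have, with absolute
implied constants,
\begin{align}
&\frac1{g_k}\sum_m f_1(m)\varphi(\iota_k(m))
=\int_Y\alpha\varphi+O(\varepsilon),
\label{r1}\\
&\frac1{g_k}\sum_m f_3(m)\varphi(\iota_k(m))=O(\varepsilon),
\label{r2}\\
&T(f_1)=\int_\Delta\iint\Phi(\xi,u)\Phi(\xi',u')
\bigl(1-\Phi(\xi+\xi',u+u')\bigr)+O(\varepsilon).
\label{r3}
\end{align}
To see this, first replace the indicator function of $\Delta$ by a
Lipschitz function at the cost $O(\varepsilon)$. The functions to be summed
are then uniformly approximated within $\varepsilon$ by trigonometric
polynomials in the variables $x,r,u$ and $x',r',u'$. The number of terms,
the coefficients, the frequencies and the orders of the characters of $\Zh$
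are bounded in terms of $D,\varepsilon,\theta_0$. Now (\ref{r2}) follows
from the condition (iii). In (\ref{r1}) and (\ref{r3}), a term which is not
constant in $u$ or $u'$ gives a geometric series. By the irrationality of
$\omega$ its contribution is at most $1/{\cal F}(D)$ times a constant
depending on $D,\varepsilon,\theta_0$. The sums of the remaining terms tend
to their integrals as $k\to\infty$.

The function $\varphi$ belongs to a compact family of continuous functions
which is independent of $k$. Hence (\ref{r1}), (\ref{r2}), the condition
(ii) and the definition of $\theta$ give
$\int\alpha\varphi=\int\theta\varphi+O(\varepsilon)$ for large $k$. Thus
$\|\varphi\|^2=O(\varepsilon)$ and
\begin{equation}
\|\alpha-\theta\|=O(\sqrt\varepsilon).
\label{close}
\end{equation}

Since $S_k$ is a semigroup, $T(f)=0$. Replace $f$ by $f_1$ in the three
places successively. The terms containing $f_2$ are $O(\varepsilon)$ by
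(ii). Those containing $f_3$ are $O(1/{\cal F}(D))$ by (iii) and Parseval's
identity. Therefore $T(f_1)=O(\varepsilon)$. By (\ref{r3}) and Lemma
\ref{trilinear},
\[
\int_\Delta\Psi\bigl(\alpha(\xi),\alpha(\xi'),\alpha(\xi+\xi')\bigr)
d\xi\,d\xi'=O(\varepsilon).
\]
Let $\varepsilon\to0$. Then (\ref{psi-zero}) follows from (\ref{close}) and
the continuity of $\Psi$.
\qed

\begin{prop}\label{averaged}
Suppose that $\beta_n(S_k)=o(g_k)$. Then, for almost all $(x,y)$ with
$\bar\theta(x),\bar\theta(y)>0$,
\[
\bar\theta(x+y)\geq
\min\Bigl(1,\ \bar\theta(x)+\bar\theta(y)-\frac1{n+1}\Bigr).
\]
\end{prop}
\pf
By assumption $\int_0^t\int\theta(x,r)\zeta^r\,dr\,dx=0$ for all $t$ and all
roots of unity $\zeta\neq1$ of order at most $n$. Hence, for almost all $x$
and every $e\leq n$, the mean of $\theta(x,\cdot)$ on each coset of $e\Zh$
is $\bar\theta(x)$.

Fix $(x,y)$ such that $x$ has this property and the inequality of
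Proposition \ref{local} holds for almost all pairs of second coordinates.
Let $\theta_1,\theta_2,\theta_3$ be the functions on $\Zh$ obtained from
$\theta$ at $x,y,x+y$. Call $r$ a Lebesgue point of $\theta_i$ if the mean
of $|\theta_i-\theta_i(r)|$ on $r+j!\Zh$ tends to $0$ as $j\to\infty$. By
the martingale convergence theorem almost every $r$ is a Lebesgue point.
Changing $\theta_3$ on a null set we can assume that $\theta_3(r)$ is
everywhere the lower limit of the means of $\theta_3$ on $r+j!\Zh$.

For $i=1,2$ define a subset of $\Zh\times\T$ by
\[
A_i=\{(r,u\bmod1)\,|\,r\hbox{ is a Lebesgue point of }\theta_i,\
0<u<\theta_i(r)\}.
\]
Then $|A_1|=\bar\theta(x)$ and $|A_2|=\bar\theta(y)$. Suppose that $r,r'$
are the first coordinates of points of $A_1,A_2$. Averaging the inequality
of Proposition \ref{local} over $(r+j!\Zh)\times(r'+j!\Zh)$ and letting
$j\to\infty$ we get
$\theta_3(r+r')\geq\min(1,\theta_1(r)+\theta_2(r'))$. Therefore
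\[
A_1+A_2\subset\{(r,u\bmod1)\,|\,0\leq u\leq\theta_3(r)\},
\]
and the right hand side has measure $\bar\theta(x+y)$.

We can assume $\bar\theta(x+y)<\min(1,\bar\theta(x)+\bar\theta(y))$. Let
$H$ be the open subgroup given by Theorem \ref{kneser}. It is of the form
$e\Zh\times\T$, and
\[
\bar\theta(x+y)\geq\bar\theta(x)+\bar\theta(y)-\frac1e.
\]
The set $A_1+A_2$ is a union of cosets of $H$ and is not the whole group.
Hence $A_1$ misses a coset of $H$. The mean of $\theta_1$ on the
corresponding coset of $e\Zh$ is $0$, while $\bar\theta(x)>0$. Thus $e>n$.
\qed

\section{Bound for the Weight}

\begin{theorem}\label{main}
Let $n\geq2$ and $\varepsilon>0$. There exists $c>0$ such that every
numerical semigroup $S$ of genus $g$ with
\[
w(S)\geq\Bigl(\frac16+\frac1n+\varepsilon\Bigr)g^2
\]
satisfies $\beta_n(S)\geq cg$. In particular this holds for the semigroup
of any point of any compact Riemann surface of genus $g$.
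\end{theorem}
\pf
Since $w(S)<g^2/2$ we can assume $n\geq3$. If the assertion is false, there
are semigroups $S_k$ satisfying the inequality for the weight and
$\beta_n(S_k)=o(g_k)$. Since $\beta_n\geq1$ we have $g_k\to\infty$. Pass to
a subsequence as in section 5 and set
\[
\eta=\frac1{n+1},\qquad
\sigma=\frac{\max(0,\bar\theta-\eta)}{1-\eta},\qquad
\tau=\max(0,\eta-\bar\theta).
\]
Then
\[
1-\bar\theta=(1-\eta)(1-\sigma)+\tau.
\]
By Proposition \ref{averaged} the function $\sigma$ satisfies the
assumptions of Proposition \ref{density}.

Let $\kappa=\int\tau\,dx$. By (\ref{moments}) we have
$\int(1-\sigma)dx=(1-\kappa)/(1-\eta)$. Since $0\leq\tau\leq\eta$ and
$\tau$ vanishes outside $[0,2]$,
\[
\int x\tau\,dx\leq\eta\int_{2-\kappa/\eta}^2x\,dx
=2\kappa-\frac{n+1}2\kappa^2.
\]
Therefore
\begin{align*}
\int x(1-\bar\theta)\,dx
&\leq\frac{2(n+1)}{3n}(1-\kappa)^2+2\kappa-\frac{n+1}2\kappa^2\\
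&\leq\frac{2(n+1)}{3n}+\frac23\kappa-\frac n3\kappa^2
\ \leq\ \frac23+\frac1n.
\end{align*}
For the coefficient of $\kappa^2$ in the second inequality we used
$n(n-1)\geq4$. By (\ref{moments}) the limit of $w(S_k)/g_k^2$ is at most
$1/6+1/n$. This is a contradiction.
\qed

\begin{cor}
Consider the sequences of pointed compact Riemann surfaces with
$g\to\infty$ such that $\beta_n(S)=o(g)$ for every fixed $n$. The largest
value of $\limsup w/g^2$ for such sequences is $1/6$.
\end{cor}
\pf
The upper bound follows from Theorem \ref{main}. It is attained by the
curves $y^a=x^{a+1}+1$ of Example 1.
\qed

\noindent
{\bf Remark.} Take a prime $a$ with $n<a\leq2n$ and let $s\to\infty$ in
Example 1. This shows that the term $1/n$ in Theorem \ref{main} cannot be
replaced by $1/(6n)$.

\section{Applications}
In this section $S$ is the semigroup of a point $p$ of a compact Riemann
surface $X$ of genus $g\geq1$. We denote by $L$ the field of meromorphic
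functions on $X$, and by $A$ the ring of those which are holomorphic on
$X-\{p\}$.

We first show that a point of weight above $g^2/6$ is a ramification point
of every function of small degree.

\begin{theorem}\label{unramified}
If some $u\in L$ of degree $d$ is unramified at $p$, then
\[
w\leq\frac{g^2}6+2(d-1)g.
\]
\end{theorem}
\pf
Let $k$ be the number of $s\in S$ with $s+1\notin S$. Clearly $k\leq g$.
After a M\"obius transformation $u$ has a simple pole at $p$. Its other
poles form a divisor of degree $d-1$, so that $\dim(A+uA)/A\leq d-1$. For
each $s$ as above take $f_s\in A$ with a pole of order $s$. A non-trivial
linear combination of the $uf_s$ has a gap as its pole order at $p$ and is
not in $A$. Thus $k\leq d-1$.

Let $\Sigma$ be the union of $S-\{0\}$ and of the intervals $[s,s+1]$ with
$s,s+1\in S$. It is an interval semigroup with $k$ components, and
\[
g(\Sigma)=g+k,\qquad M(\Sigma)\geq\sum_{m\in G}m.
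\]
By Theorem \ref{interval},
$w\leq\frac23(g+k)^2-\frac12g^2\leq\frac16g^2+2gk$.
\qed

On the curve $y^a=x^{a+1}+1$ the function $y/x$ has degree
$a+1=O(\sqrt g)$ and a simple pole at infinity. Hence the term $g^2/6$ is
sharp here too.

Next we consider coverings. Let $a$ be a positive element of $S$ and
$x\in A$ a function with a pole of order $a$.

\begin{theorem}\label{covering}
(i) Let $n\geq1$. Suppose that no holomorphic map of degree $e$,
$2\leq e\leq n$, from $X$ to a compact Riemann surface is totally ramified
at $p$. Then
\[
w+g\leq\Bigl(\frac16+\frac2{3n}\Bigr)\Bigl(g+\frac{a-1}2\Bigr)^2
-\frac{a^2-1}{24}.
\]
(ii) Suppose that there is no field strictly between $\C(x)$ and $L$, as is
the case when $a$ is a prime. Then
\[
w+g\leq\frac{(a+1)\,g\,(g+a-1)}{6(a-1)}.
\]
The equality holds if and only if $S$ is generated by $a$ and one more
element.
\end{theorem}
\pf
Let $K=\C(x)$ and let $v_i$ be as in section 2. Functions $f_i\in A$ with
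poles of orders $v_i$ form a basis of $A$ over $\C[x]$ and of $L$ over $K$.
For real $t\geq0$ let $U_t$ be the $K$-span of the elements of $A$ with
pole order at most $t$. The $f_i$ with $v_i\leq t$ form a basis of $U_t$,
and $U_tU_{t'}\subset U_{t+t'}$.

Set $R=v_{a-1}$. If $t+t'<R$, then $U_tU_{t'}\neq L$. By Theorem
\ref{linear-kneser} there is a field $K\subset H\subsetneq L$ such that
\begin{equation}
\dim U_{t+t'}\geq\dim U_t+\dim U_{t'}-\frac a{[L:H]}.
\label{dims}
\end{equation}
The field $H$ defines a map of degree $[L:H]\geq2$ through which $x$
factors. This map is totally ramified at $p$.

(i) Here $[L:H]\geq n+1$. Put $\phi(t)=a^{-1}\dim U_t$ and $\eta=1/(n+1)$.
Integrating (\ref{dims}) over the triangle $t,t'\geq0$, $t+t'<R$ we get
\[
\int_0^R(3t-2R)\phi(t)\,dt\geq-\frac{\eta R^2}2.
\]
Since $\int_0^R(1-\phi)dt=\bar v$ and
$\int_0^Rt(1-\phi)dt=\sum v_i^2/(2a)$, this means
\[
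\frac3{2a}\sum v_i^2\leq2R\bar v-\frac{1-\eta}2R^2
\leq\frac{2\bar v^2}{1-\eta}.
\]
The assertion follows from Lemma \ref{apery}.

(ii) Here $H=K$. By (\ref{dims}) we have $v_{i+j}\leq v_i+v_j$ for $i+j<a$
if $v_i+v_j<R$, and the same is obvious if $v_i+v_j\geq R$. Let
$V_j=v_0+\cdots+v_j$. Adding the inequalities $v_i+v_{j-i}\geq v_j$ we get
$2V_j\geq(j+1)v_j$. Equivalently, $V_j/(j(j+1))$ is non-increasing for
$1\leq j<a$. Define $s$ by $V_{a-1}=sa(a-1)/2$. Then
$V_j\geq sj(j+1)/2$ for all $j$. Summation by parts gives
\[
\sum_{i=0}^{a-1}(s^2i^2-v_i^2)
=\sum_{j=0}^{a-2}\Bigl(V_j-\frac{sj(j+1)}2\Bigr)(s+v_{j+1}-v_j)\geq0.
\]
Therefore
\[
\frac1a\sum v_i^2-\bar v^2\leq\frac{a+1}{3(a-1)}\,\bar v^2,
\]
and the inequality follows from Lemma \ref{apery}. The equality holds if
and only if $v_i=is$ for all $i$, that is, $S$ is generated by $a$ and $s$.
\qed

\begin{cor}
Let $\varepsilon>0$. If $w\geq(1/6+\varepsilon)g^2$ and the first non-gap is
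at most $\varepsilon g$, then $p$ is a total ramification point of a
holomorphic map of degree $e$, $2\leq e\leq2/\varepsilon$, from $X$ to a
compact Riemann surface.
\end{cor}
\pf
Since $w<g^2/2$ we have $\varepsilon<1/3$. Let $n$ be the integer part of
$2/\varepsilon$. Then $n\geq6$ and $2/(3n)\leq7\varepsilon/18$. If there
were no such map, Theorem \ref{covering} (i) would give
\[
\frac w{g^2}\leq\Bigl(\frac16+\frac{7\varepsilon}{18}\Bigr)
\Bigl(1+\frac\varepsilon2\Bigr)^2<\frac16+\varepsilon.
\]
\qed

\end{document}
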